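\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,enumitem,mathtools}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{label=\emph{(\roman*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{{\rm d}}
\newcommand{\e}{\varepsilon}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\loc}{{\rm loc}}

\begin{document}

\title[Uniqueness of minimal mass blow-up]{Uniqueness of the minimal mass blow-up solution for the 2D cubic Zakharov--Kuznetsov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify finite time blow-up at the threshold mass for the mass-critical Zakharov--Kuznetsov equation
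\[
\partial_t u+\partial_{x_1}(\Delta u+u^3)=0,\quad (t,x)\in\R\times\R^2 .
\]
Let $Q$ be the ground state and $s>\frac34$. We prove that every $H^s$ solution with $\|u\|_{L^2}=\|Q\|_{L^2}$ is either global or equal, up to the symmetries, to the blow-up solution $\cS$ of Lan--Yuan~\cite{LY}, and that $\cS$ exists for all positive times. No symmetry, decay or closeness to $Q$ is assumed. This answers the questions of uniqueness and global existence raised in~\cite{LY}. Below the threshold mass, we prove global well-posedness in $H^s$ for every $s>\frac14$, which is the whole range of the local theory except for its endpoint.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Main results}
We study real-valued solutions of the 2D cubic Zakharov--Kuznetsov (ZK) equation
\begin{equation}\label{CP}
\partial_t u+\partial_{1}(\Delta u+u^3)=0,\quad (t,x)\in\R\times\R^2,
\end{equation}
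where $\partial_j=\partial_{x_j}$. By~\cite{RV,Kin}, this equation is locally well-posed in $H^s(\R^2)$ for $s>\frac14$: the existence time is bounded below in terms of the norm of the data, the flow is continuous, and higher regularity persists. In particular, if $T$ is a finite endpoint of the lifespan of an $H^s$ solution, then
\begin{equation}\label{crit}
\lim_{t\to T}\|u(t)\|_{H^\sigma}=\infty\quad\mbox{for all }\sigma\in(\tfrac14,s].
\end{equation}
The mass $\|u\|_{L^2}^2$ is conserved, and for $s\ge1$ so is the energy
\[
E(u)=\int e(u)\,\dd x,\qquad e(u)=\tfrac12|\nabla u|^2-\tfrac14u^4 .
\]
The mass and the equation are both invariant under the symmetries
\begin{equation}\label{sym}
u(t,x)\mapsto \iota_1\lambda_0\,u\big(\iota_2\lambda_0^3(t-t_0),\iota_2\lambda_0(x-x_0)\big),
\end{equation}
with $\iota_1,\iota_2\in\{-1,1\}$, $\lambda_0>0$ and $(t_0,x_0)\in\R\times\R^2$.

Let $Q$ be the positive radial $H^1$ solution of $-\Delta Q+Q-Q^3=0$. Weinstein's inequality~\cite{W83} reads
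\begin{equation}\label{GN}
E(v)\ge\frac12\Big(1-\frac{\|v\|_{L^2}^2}{\|Q\|_{L^2}^2}\Big)\|\nabla v\|_{L^2}^2 ,
\end{equation}
so that $H^1$ solutions with less mass than $Q$ are global. At the mass of $Q$, Chen--Lan--Yuan~\cite{CLY2} proved that no $H^1$ solution blows up. In contrast, Lan--Yuan~\cite[Theorem 1.1]{LY} constructed a solution $\cS\in C((0,T_0];H^{7/9})$ with $\|\cS\|_{L^2}=\|Q\|_{L^2}$ which blows up as $t\downarrow0$ by concentrating a soliton. They left open whether $\cS$ is unique and whether it is global for $t>0$. Our main result settles both questions.

\begin{theorem}\label{thm:main}
The following statements hold.
\begin{enumerate}
\item \emph{Uniqueness.} Let $s>\frac34$ and let $u$ be a maximal $H^s$ solution of~\eqref{CP} with $\|u\|_{L^2}=\|Q\|_{L^2}$. Then either $u$ is defined on all of $\R$, or $u$ is the image of $\cS$ under one of the symmetries~\eqref{sym}.
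\item \emph{Global existence.} The solution $\cS$ belongs to $C((0,\infty);H^{7/9}(\R^2))$.
\end{enumerate}
\end{theorem}

The solutions to be classified have infinite energy. The estimate which replaces energy conservation in the proof also gives the following result.

\begin{theorem}\label{thm:gwp}
Let $s>\frac14$ and $u_0\in H^s(\R^2)$ with $\|u_0\|_{L^2}<\|Q\|_{L^2}$. Then the solution of~\eqref{CP} with $u(0)=u_0$ is global. For the defocusing equation, where $u^3$ is replaced by $-u^3$, the same holds with no restriction on the mass.
\end{theorem}

\begin{remark}
Thus, for $s>\frac34$, the orbit of $\cS$ is the only obstruction to global existence in the closed ball $\|u_0\|_{L^2}\le\|Q\|_{L^2}$. Theorem~\ref{thm:gwp} was known for $s>\frac{53}{63}$ by Linares--Pastor~\cite{LP}, and for $s>\frac34$ by Bhattacharya--Farah--Roudenko~\cite{BFR}. For $s<\frac14$ the flow map is not $C^3$, see~\cite{Kin}.
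\end{remark}

\begin{remark}
Like~\cite{CLY,CLY2,LY}, Theorem~\ref{thm:main} uses the positivity of a virial operator, which was established with numerical assistance in~\cite{FHRY}. It is recalled in Proposition~\ref{prop:L}(iii). Theorem~\ref{thm:gwp} does not depend on it.
\end{remark}

\begin{remark}
We do not classify threshold solutions for $\frac14<s\le\frac34$, and we do not determine the behavior of $\cS(t)$ as $t\to\infty$.
\end{remark}

\subsection{Soliton dynamics for the ZK equation}
Farah--Holmer--Roudenko--Yang~\cite{FHRY} proved that negative energy solutions of~\eqref{CP} with mass slightly above that of $Q$ blow up in finite or infinite time. For $H^1$ data close to $Q$ which decay on the right, Chen--Lan--Yuan~\cite{CLY} and Bozgan--Ghoul--Masmoudi--Yang~\cite{BGMY} classified the flow and found the stable blow-up rate. Other rates were recently constructed by Bozgan~\cite{Boz}. Below the energy space, Bhattacharya~\cite{Bha} obtained mass concentration for blow-up solutions with $s$ close to $1$. For the quadratic equation, asymptotic stability of solitons is due to C\^ote--Mu\~noz--Pilod--Simpson~\cite{CMPS}, whose monotonicity of the mass on oblique half-planes is used below.

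\subsection{Comparison with NLS and gKdV equations}
For the mass-critical nonlinear Schr\"odinger (NLS) equation, uniqueness of minimal mass blow-up was proved by Merle~\cite{Merle} in $H^1$ and by Dodson~\cite{Dod2} in $L^2$. Both proofs use the pseudo-conformal symmetry. Without this symmetry, uniqueness was obtained by Rapha\"el--Szeftel~\cite{RS} for an inhomogeneous NLS equation, and by Martel--Merle--Rapha\"el~\cite{MMR} for the critical generalized Korteweg--de Vries (gKdV) equation. The latter work, which builds on~\cite{MM}, is the closest to ours.

Both~\cite{RS} and~\cite{MMR} are set in $H^1$. There, conservation of energy forces a minimal mass solution to be close to a soliton whenever its gradient is large. For~\eqref{CP} this starting point is unavailable, by~\cite{CLY2}. A priori, a rough solution could approach the solitons and leave them again infinitely many times before it blows up.

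\subsection{A roadmap of the proof}
Let $u$ be an $H^s$ solution with minimal mass which blows up as $t\downarrow0$.

In Section~\ref{S:high} we show that the energy of the frequencies below $N$ remains $O(N^{2-2s})$ until the solution concentrates at a scale close to $N^{-1}$. Almost conservation laws go back to~\cite{CKSTT}. Instead of summing over short time steps, we work on the whole interval, in the spirit of Dodson's long-time Strichartz estimates~\cite{Dod1}. The main tool is Kato's smoothing identity~\cite{Kato} with the cumulative mass of the solution as a weight. This is an interaction estimate of the type introduced in~\cite{PV,IT}. For the NLS equation, Wang~\cite{Wang} recently combined such estimates with a truncated energy, and Lemma~\ref{le:comm} is the analogue of his frequency counting. This section proves Theorem~\ref{thm:gwp}. It also yields times $t_N\downarrow0$ at which the $L^2$ distance from $u$ to the solitons is at most about $N^{-s}$.

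In Section~\ref{S:lin} we prove exponential decay of the linearized flow in a weighted space, following Pego--Weinstein~\cite{PW}. In Section~\ref{S:mod} we combine it with monotonicity of the mass (compare~\cite{Miz,DG}). We find that a minimal mass solution at distance $\delta$ from the solitons stays at a comparable distance for a rescaled time of order $\delta^{-2}$.

Section~\ref{S:rigid} rules out the excursions by comparing two lengths. Backward in time, the truncated energy lets the bulk of the solution move to the right by at most $N^{2-2s}$. To leave the $N^{-s}$-neighborhood of the solitons, it must travel to the left by about $N^{2s-1}$ and leave radiation behind. For $s>\frac34$ the second length is larger. The radiation then cannot be recovered, although minimality of the mass requires that it be.

In Section~\ref{S:end} we compare two blow-up solutions at times when they are at the same distance from the solitons. This removes the only neutral direction left after modulation. The rest of the difference is damped by a factor which is exponential in the distance travelled by the soliton. Since the soliton comes from $x_1=-\infty$, the difference vanishes.

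\subsection{Notation and conventions}
We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and scalar product of $L^2(\R^2)$, and $X\approx Y$ for $X\lesssim Y\lesssim X$. We set
\[
\Lambda=1+y\cdot\nabla,\quad \DD=(\Lambda,\partial_1,\partial_2),\quad \LL=-\Delta+1-3Q^2,\quad Q_{\lambda,z}=\tfrac1\lambda Q\big(\tfrac{\cdot-z}{\lambda}\big).
\]
All derivatives of $Q$ are $O(e^{-|y|})$. We fix $a=\frac1{300}$ and define
\[
\|f\|_{\loc}=\|e^{-|y|/2}f\|,\qquad \|f\|_{H^k_a}=\|e^{ay_1}f\|_{H^k},\qquad L^2_a=H^0_a .
\]

The letters $M,M',N$ denote powers of $2$. The operator $\PP_{\le N}$ has symbol $\varphi(\xi/N)$, where $\varphi$ is smooth, radial, with values in $[0,1]$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. We put $u_{\le N}=\PP_{\le N}u$, $u_{>N}=u-u_{\le N}$, $\PP_N=\PP_{\le N}-\PP_{\le N/2}$ and $U(t)=e^{-t\partial_1\Delta}$. The spectrum of a function is the support of its Fourier transform.

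We use two weights which increase from $0$ to $1$. The first one is $\psi(r)=\frac2\pi\arctan e^{r/20}$. It satisfies $|\psi'''|\le\frac1{400}\psi'$ and $|\psi''|\lesssim\psi'\lesssim\psi\lesssim e^{r/20}$. The second one is given by $\Phi'=c\langle\cdot\rangle^{-2}*\varphi_0^2$, where $\varphi_0\neq0$ is a real even Schwartz function with spectrum in $[-\frac18,\frac18]$. Thus $\Phi$ has spectrum in $[-\frac14,\frac14]$, $\Phi(0)=\frac12$, and $|\Phi''|+|\Phi'''|\lesssim\Phi'\approx\langle r\rangle^{-2}$.

If $W$ is a function of $t$ and of $x_1+\varsigma x_2$, with $\varsigma\in\{0,\pm1\}$, Kato's identity is
\begin{equation}\label{kato}
\begin{aligned}
\frac{\dd}{\dd t}\int Wu^2={}&-\int W'\Big(3(\partial_1u)^2+(\partial_2u)^2+2\varsigma\partial_1u\partial_2u-\frac32u^4\Big)\\
&+\int\big(\partial_tW+(1+\varsigma^2)W'''\big)u^2 .
\end{aligned}
\end{equation}
The quadratic form in $\nabla u$ is at least $\frac12|\nabla u|^2$. Inequalities derived from this identity are proved for smooth solutions, and extend to $H^s$ solutions, $s>\frac34$, by continuity of the flow and weak lower semicontinuity. Finally, the embedding $\dot W^{1,1}\subset L^2$ applied to $\chi f^2$ gives
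\begin{equation}\label{wGN}
\int\chi^2f^4\lesssim\|f\|^2_{L^2({\rm supp}\,\chi)}\int\big(\chi^2|\nabla f|^2+|\nabla\chi|^2f^2\big).
\end{equation}

\section{High-frequency estimates}\label{S:high}
In this section, $I$ is a compact interval with $|I|\le1$, and $u\in C(I;H^r)$ is a solution, for some $r>\frac34$. No constant depends on the $H^r$ norm. The sign of the nonlinearity plays no role before Section~\ref{SS:gwp}.

\subsection{Truncated conservation laws}
The function $v=u_{\le M}$ solves
\[
\partial_tv+\partial_1(\Delta v+v^3)=\partial_1F_M,\qquad F_M=v^3-\PP_{\le M}(u^3).
\]
Hence $\frac{\dd}{\dd t}E(v)=(\partial_1(\Delta v+v^3),F_M)$. Call $\phi=\phi(x_1)$ \emph{$M$-admissible} if $|\phi|\le1$ and $\phi$ has spectrum in $[-\frac M4,\frac M4]$. Define
\[
\beta_M(t)=2\sup\big\{|(\partial_1(\phi v),F_M)|:\ \phi\mbox{ is $M$-admissible}\big\}.
\]
For such $\phi$ we have
\begin{equation}\label{katoM}
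\Big|\frac{\dd}{\dd t}\int\phi v^2+\int\phi'\big(6e(v)-2(\partial_2v)^2\big)-\int\phi'''v^2\Big|\le\beta_M .
\end{equation}

\begin{proposition}\label{prop:high}
Let $\frac14<\sigma<s<1$, $0<\gamma<1$ and $A>0$. Let $N$ be large enough in terms of these numbers. Assume that $\|u(t_0)\|_{H^s}\le A$ for some $t_0\in I$, and that
\begin{equation}\label{hyp}
\sup_I\|u_{>M}\|\le M^{-\sigma}\quad\mbox{for all }M\ge N^{1-\gamma}.
\end{equation}
Then, with constants depending only on $(\sigma,s,\gamma,A)$,
\begin{equation}\label{high}
\begin{gathered}
\sup_I\|u_{>M}\|\lesssim M^{-s}\quad\mbox{for all }M\ge N,\\
\sup_I|E(u_{\le N})|\lesssim N^{2-2s}\quad\mbox{and}\quad\int_I\beta_N\,\dd t\lesssim N^{-2s}.
\end{gathered}
\end{equation}
\end{proposition}

We assume these hypotheses until the end of Section~\ref{SS:proofhigh}. For an interval $J\subset I$, write $L^p_J=L^p(J\times\R^2)$ and
\[
S_J(M)=M^{\frac12}\sup_{y\in\R^2}\|u(t,x+y)\,u_{>M}(t,x)\|_{L^2_J}.
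\]
The symbol $T$ denotes convolution in $x$ with a measure of total variation $O(1)$, possibly different at each occurrence. By Minkowski's inequality,
\begin{equation}\label{TT}
\|Tu\cdot Tu_{>M}\|_{L^2_J}\lesssim M^{-\frac12}S_J(M).
\end{equation}

\begin{lemma}\label{le:comm}
We have $\int_J\big(\beta_M+M^{-2}|\frac{\dd}{\dd t}E(u_{\le M})|\big)\dd t\lesssim S_J(M/16)^2$.
\end{lemma}
\begin{proof}
Put $\PP=\PP_{\le M}$, $l=u_{\le M/16}$ and $h=u_{>M/16}$. Then $v=l+\PP h$ and $F_M=F'+F''$, where
\[
F'=3l^2\PP h-3\PP(l^2h),\qquad F''=3l(\PP h)^2+(\PP h)^3-\PP(3lh^2+h^3).
\]
Let $G(v)$ be either $\partial_1(\phi v)$ or $M^{-2}\partial_1(\Delta v+v^3)$. The Fourier transform of $F'$ vanishes for $|\xi|\le\frac34M$, while $G(l)$ has spectrum in $|\xi|\le\frac38M$. Therefore
\[
(G(v),F_M)=(G(v)-G(l),F')+(G(v),F''),
\]
and each monomial on the right contains $h$ at least twice. When $\PP$ acts on a product, write it as an average of translations. Each derivative costs a factor $M$. In a monomial of degree six, bound two of the factors coming from $G$ by $CM$ in $L^\infty$, keeping two factors $h$. Uniformly in $\phi$, we are left with averages of terms $M\int|Tu\cdot Th\cdot Tu\cdot Th|\,\dd x$. The Cauchy--Schwarz inequality and~\eqref{TT} conclude.
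\end{proof}

\subsection{Bilinear estimates}
Let $\mathcal F_M$ be the space of $L^2$ functions with spectrum in $\frac M4\le|\xi|\le4M$.

\begin{lemma}\label{le:bil}
For $f\in\mathcal F_M$ and $M'\ll M$, we have
\begin{align}
\|U(t)f\|_{L^2(J;L^\infty)}&\lesssim M^{-\frac14}\|f\|,\label{str}\\
\|u_{\le M'}\,U(t)f\|_{L^2_J}^2&\lesssim M'M^{-2}\Big(1+\int_J\beta_{M'}\,\dd t\Big)\|f\|^2.\label{bil}
\end{align}
\end{lemma}
\begin{proof}
Proof of~\eqref{str}. With $\xi=(p+q,\sqrt3(p-q))$, we have $\xi_1|\xi|^2=4(p^3+q^3)$. Splitting $f$, we may assume that $|q|\le|p|\approx M$ on its spectrum. Insert a product cutoff adapted to this set. By van der Corput's lemma in each variable, the kernel of $U(t)$ is $O((M|t|)^{-1/2}|t|^{-1/3})$. Its integral over $|t|\le1$ is $O(M^{-1/2})$, and the usual duality argument gives~\eqref{str}.

Proof of~\eqref{bil}. Let $v=u_{\le M'}$, $\zeta=U(t)f$ with $f$ real, and
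\[
\Theta(t,x_1)=\int_{\R^2}\Phi\big(M'(x_1-x_1')\big)v^2(t,x')\,\dd x',\qquad 0\le\Theta\le A^2 .
\]
Suppose that a weight satisfies $w(x_1+y_1)\lesssim\langle M'y_1\rangle^2w(x_1)$. Then convolution with an $L^1$-normalized Schwartz kernel at any scale $\lesssim1/M'$ is bounded on $L^2(w\,\dd x)$. This applies to the translates of $\Phi'(M'\cdot)$ and to $\Theta'=\partial_1\Theta$. Reproducing $v$ from itself and $\zeta$ from $\nabla\zeta$ by such kernels, we get
\[
M'\!\int\Phi'\big(M'(x_1-x_1')\big)|\nabla v(x')|^2\dd x'\lesssim M'^2\Theta',\qquad M^2\!\int\Theta'\zeta^2\lesssim\int\Theta'|\nabla\zeta|^2 .
\]
The reproducing formula and the Cauchy--Schwarz inequality also give $v^2\lesssim M'\Theta'\lesssim M'^2$. Thus~\eqref{katoM} yields $|\partial_t\Theta|+|\Theta'''|\le CM'^2\Theta'+\beta_{M'}$. By the linear version of~\eqref{kato},
\[
\frac{\dd}{\dd t}\int\Theta\zeta^2\le-(cM^2-CM'^2)\int\Theta'\zeta^2+\beta_{M'}\|f\|^2 .
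\]
We integrate over $J$ and use $v^2\lesssim M'\Theta'$ again.
\end{proof}

Set $L=N^{1-\gamma}$, and fix $\kappa\in(0,\frac1{10})$ so small that
\[
\sigma(1-2\kappa)\ge\tfrac14+\kappa\quad\mbox{and}\quad(1-\gamma)(1+5\kappa)^{18}\le1 .
\]
For real $K\ge L$, let $B_J(K)=\sum_{M\ge K}\int_J\beta_M\,\dd t$. This sum is finite by Lemma~\ref{le:comm}, because $S_J(M)\le M^{1/2}\sup_J\|u\|_{L^8}\|u_{>M}\|_{L^{8/3}}\le C(u)M^{3/4-r}$.

\begin{lemma}\label{le:good}
There exists a dyadic $c=c(\kappa)>0$ such that the following holds. If $B_J(K)\le1$, $t_1\in J$ and $M\ge K^{1+4\kappa}$, then
\begin{gather}
\|u\|_{L^4_J}^2\lesssim|J|^{\frac12}M+M^{-\frac12},\label{L4}\\
S_J(M/16)+\sup_J\|u_{>M}\|\lesssim\|u_{>cM}(t_1)\|+M^{-1}.\label{Sgood}
\end{gather}
\end{lemma}
\begin{proof}
In Steps 1 and 2, we only assume $M\ge K^{1+3\kappa}$.

\textbf{Step 1.} Linear estimates. Let $M'$ be the smallest dyadic number above $M^{1-2\kappa}$, so that $M'\ge K$. Use~\eqref{bil} for $u_{\le M'}$, and~\eqref{hyp} with~\eqref{str} for $u_{>M'}$. As $\mathcal F_M$ is translation invariant, we obtain
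\begin{equation}\label{smooth}
\|Tu\cdot U(t)f\|_{L^2_J}\lesssim M^{-\frac12-\kappa}\|f\|\quad\mbox{for }f\in\mathcal F_M .
\end{equation}
Let $\mathcal I_Mg=\int_{t_1}^tU(t-t')\partial_1\PP_Mg(t')\dd t'$. We claim that
\begin{equation}\label{duh}
\begin{aligned}
\sup_J\|\mathcal I_M(Tu\cdot g)\|&\lesssim M^{\frac12-\kappa}\|g\|_{L^2_J},\\
\|Tu\cdot\mathcal I_M(Tu\cdot g)\|_{L^2_J}&\lesssim M^{-\kappa}\|g\|_{L^2_J}.
\end{aligned}
\end{equation}
The first bound is dual to~\eqref{smooth}. For the second, by splitting $J$ and by symmetry, we may assume $t_1=\min J$. As in~\cite{CK}, bisect $J$ repeatedly, $j_0$ times. The triangle $\{t'<t\}$ is then the union of $j_0$ generations of squares and of $2^{j_0}$ small triangles. The squares of one generation have disjoint projections. By~\eqref{smooth} and its dual, they contribute an operator of norm $O(M^{-2\kappa})$. By Bernstein's inequality, $\|Tu\cdot U(t)f\|\lesssim M\|f\|$ at each time, so the small triangles contribute $O(M^32^{-j_0})$. Taking $2^{j_0}=M^4$ gives the bound $M^{-2\kappa}\log M$.

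\textbf{Step 2.} Recursion. With $l=u_{\le M/16}$ and $h=u_{>M/16}$, for all $M'\ge2M$,
\begin{equation}\label{cube}
\PP_{M'}(u^3)=\PP_{M'}\big(u\cdot(uh+lh)+l\cdot(lh)\big).
\end{equation}
Apply Duhamel's formula, \eqref{TT}, \eqref{smooth} and~\eqref{duh}, and sum over $M'\ge2M$. This gives
\begin{equation}\label{rec}
S_J(M)\lesssim M^{-\kappa}\big(\|u_{>M}(t_1)\|+S_J(M/16)\big).
\end{equation}
Let $X=\|u\|_{L^4_J}^2<\infty$. At every frequency, $S_J(M)\lesssim M^{1/2}X$. Hence
\[
X\le\|uu_{\le M}\|_{L^2_J}+M^{-\frac12}S_J(M)\lesssim|J|^{\frac12}M+M^{-\frac12}+M^{-\kappa}X .
\]
This proves~\eqref{L4}, and also $S_J(M)\lesssim M^{3/2}$, for $M\ge K^{1+3\kappa}$.

\textbf{Step 3.} Conclusion. Let $M\ge K^{1+4\kappa}$. Starting from $M/16$, we can iterate~\eqref{rec} a fixed number $n\ge3/\kappa$ of times, and then use the crude bound of Step 2. This gives~\eqref{Sgood} for $S_J(M/16)$. Next, using~\eqref{cube} with $M'/2$ in place of $M$,
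\[
\sup_J\|u_{>M}(t)-U(t-t_1)u_{>M}(t_1)\|\lesssim\sum_{M'\ge2M}M'^{-\kappa}S_J(M'/32),
\]
which completes the proof of~\eqref{Sgood}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:high}}\label{SS:proofhigh}
By~\eqref{hyp}, \eqref{Sgood} and Lemma~\ref{le:comm}, and since $2\sigma>\frac12$, we have for $L$ large
\begin{equation}\label{gain}
B_J(K)\le1\ \Longrightarrow\ B_J(K^{1+5\kappa})\le\tfrac12L^{-\frac12}.
\end{equation}

\textbf{Step 1.} A polynomial bound. Suppose that $|J|\le L^{-8}$ and $B_J(L)\le1$. Then~\eqref{L4} with $M\approx L^2$ gives $\|u\|_{L^4_J}^2\lesssim L^{-1}$. So $\int_J\beta_M\lesssim ML^{-2}$ for all $M$. Use this for $M\le L^{3/2}$ and~\eqref{gain} for larger $M$. We find $B_J(L)\le\frac12$. By continuity in the endpoints, $B_J(L)\le1$ for every $J$ with $|J|\le L^{-8}$. Thus $B_I(L)\le2L^8$.

\textbf{Step 2.} Iteration. We can cut $I$ into at most $1+B_I(K)$ intervals $J$ with $B_J(K)\le1$. By~\eqref{gain},
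\[
B_I(K^{1+5\kappa})\le L^{-\frac12}\max(1,B_I(K)).
\]
After $17$ steps we reach $B_I(K)\le1$ with $K=L^{(1+5\kappa)^{17}}$, and $K^{1+4\kappa}\le N$. Now~\eqref{Sgood} with $J=I$ and $t_1=t_0$ gives $S_I(M/16)+\sup_I\|u_{>M}\|\lesssim M^{-s}$ for $M\ge N$. Since $|E(u_{\le N}(t_0))|\lesssim N^{2-2s}$, Lemma~\ref{le:comm} gives the rest of~\eqref{high}.\qed

\subsection{Proof of Theorem~\ref{thm:gwp}}\label{SS:gwp}
We may assume $s<1$. Fix $\frac14<\sigma'<\sigma<s$, and $\gamma>0$ with $1-s<(1-\gamma)(1-\sigma)$. Let $u$ be the global $H^1$ solution with data $\PP_{\le n}u_0$. The constants below do not depend on $n$. The function
\begin{equation}\label{Gamma}
\Gamma_N(t)=\sup_{M\ge N^{1-\gamma}}M^\sigma\|u_{>M}(t)\|
\end{equation}
is continuous, and $\Gamma_N(0)\le\frac12$ for $N$ large. Suppose that $\Gamma_N\le1$ on $I=[0,t]$, with $t\le1$. By~\eqref{high} and~\eqref{GN}, or by positivity of the energy in the defocusing case, $\|\nabla u_{\le N}\|\lesssim N^{1-s}$ on $I$. Hence $\|u_{>M}\|\lesssim N^{1-s}/M$ for $M\le N$, and
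\[
\Gamma_N\lesssim N^{1-s-(1-\gamma)(1-\sigma)}+N^{\sigma-s}\quad\mbox{on }I.
\]
For a fixed large $N$, it follows that $\Gamma_N\le\frac12$ on $[0,1]$. This bounds $u$ in $H^{\sigma'}$ on $[0,1]$. Let $n\to\infty$. By continuity of the flow and~\eqref{crit}, the solution with data $u_0$ exists on $[0,1]$. We conclude by iteration and time reversal.\qed

\section{The linearized flow}\label{S:lin}
\subsection{The linearized operator}
The following facts are known. For (i), see~\cite{W85} and~\cite[Proposition 2.1]{CLY}. For (ii), see~\cite[Lemma 2.2]{CLY} and~\cite[Remark 2.3]{LY}. For (iii), see~\cite[Section 16]{FHRY}, as restated in~\cite[Section 4.2]{LY}; a related verification is given in~\cite{HR}.

\begin{proposition}\label{prop:L}
The following properties hold.
\begin{enumerate}
\item We have $\ker\LL={\rm Span}(\nabla Q)$, $\LL\Lambda Q=-2Q$ and $\LL Q=-2Q^3$. If $(f,Q)=0$, then $(\LL f,f)\ge0$. Moreover, $(\LL f,f)\gtrsim\|f\|_{H^1}^2$ whenever
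\begin{equation}\label{orth}
(f,Q^3)=(f,\partial_1Q)=(f,\partial_2Q)=0 .
\end{equation}
\item There is a smooth function $P_0$ whose derivatives of all orders are $O(e^{-|y_2|/3})$ on $\R^2$ and $O(e^{-|y|/3})$ for $y_1>0$, such that $\partial_1\LL P_0=\Lambda Q$, $(P_0,\nabla Q)=0$ and $(P_0,Q)>0$. For a constant $\theta\in(0,2)$,
\begin{equation}\label{theta}
(P_0,\Lambda Q)+3(QP_0^2,\partial_1Q)=-\theta(P_0,Q).
\end{equation}
\item For every nonzero $h\in H^1$ orthogonal to $Q$ and $\nabla Q$,
\[
\int\Big(3(\partial_1h)^2+(\partial_2h)^2+h^2-3\partial_1(y_1Q^2)h^2\Big)+\frac{12}{\|Q\|^2}(h,Q^2\partial_1Q)(h,y_1Q)>0 .
\]
\end{enumerate}
\end{proposition}

Since $(\Lambda Q,Q^3)\ne0$, there is $c_0$ such that $P=P_0+c_0\Lambda Q$ satisfies~\eqref{orth}. Then $(P,Q)=(P_0,Q)$ and
\[
\partial_1\LL P=\mathbf p\cdot\DD Q,\qquad\mathbf p=(1,-2c_0,0).
\]
Differentiating $\LL\Lambda Q=-2Q$ in $y_1$ and pairing with $P_0$ gives $6(QP_0\Lambda Q,\partial_1Q)=-\|\Lambda Q\|^2$. Together with parity, this shows that $P$ also satisfies~\eqref{theta}.

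\subsection{Decay of the semigroup}
Let $\cA=\partial_1\LL$ and $\mathcal N={\rm Span}(\Lambda Q,\nabla Q,P)$.

\begin{proposition}\label{prop:semi}
The operator $\cA$ generates a semigroup on $L^2_a$. There exist $\nu>0$ and a bounded projection $\Pi$ of $L^2_a$ with kernel $\mathcal N$, commuting with the semigroup, such that for $\tau>0$,
\[
\|\Pi e^{\tau\cA}g\|_{L^2_a}\lesssim e^{-\nu\tau}\min\big(\|g\|_{L^2_a},\tau^{-\frac12}\|g\|_{H^{-1}_a}\big).
\]
\end{proposition}
\begin{proof}
\textbf{Step 1.} Reduction to eigenvalues. Let $\cA_0=\partial_1(1-\Delta)$. The symbol of $e^{\alpha y_1}\cA_0e^{-\alpha y_1}$ has real part
\begin{equation}\label{symbol}
-\alpha\big(1-\alpha^2+3\xi_1^2+\xi_2^2\big).
\end{equation}
So $e^{\tau\cA_0}$ maps $H^k_a$ to $H_a^{k+j}$ with norm $O(\tau^{-j/2}e^{-a\tau/2})$. The Duhamel series for $\cA=\cA_0-3\partial_1(Q^2\cdot)$ therefore converges, and $e^{\tau\cA}$ maps $H^{-1}_a$ to $L^2_a$ with norm $O(\tau^{-1/2})$ for $\tau\le1$. For $\tau>0$, the operator $e^{\tau\cA_0}\partial_1Q^2$ is compact on $L^2_a$ and norm continuous in $\tau$. Hence $e^{\tau\cA}-e^{\tau\cA_0}$ is compact, and the semigroup is quasi-compact.

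By~\cite[Theorem V.3.7]{EN}, the generalized eigenvectors of $\cA$ with eigenvalues in $\{\Re\mu\ge0\}$ span a finite-dimensional space, with an invariant complement on which the semigroup decays exponentially. It remains to show that this space is $\mathcal N$.

Let $\cA f=\mu f$ with $f\in L^2_a$ and $\Re\mu\ge0$. Then $f=-(\mu-\cA_0)^{-1}\partial_1g$, where $g=3Q^2f$. By~\eqref{symbol}, $f\in H^k_a$ for all $k$. Thus $g$ and its derivatives are $O(e^{-|y|})$.

\textbf{Step 2.} If $\mu\ne0$, then $f$ is a Schwartz function. Put $\Omega=\xi_1(1+|\xi|^2)$. For $\Re\mu>0$, the resolvent is the Laplace transform of $e^{\tau\cA_0}$, so it acts on $\partial_1g$ in the same way in $L^2$ and in $L^2_a$. Then $\hat f=-i\xi_1\hat g/(\mu-i\Omega)$, which proves the claim.

For $\mu=i\mu_1$ with $\mu_1\in\R\setminus\{0\}$, we use Agmon's classical argument. The function $f$ is the limit in $L^2_a$, as $\eta\downarrow0$, of the functions $f_\eta$ given by $\hat f_\eta=\xi_1\hat g/(\Omega-\mu_1+i\eta)$. Since $\int f\bar g$ is real,
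\[
\int_{\{\Omega=\mu_1\}}\xi_1|\hat g|^2|\nabla\Omega|^{-1}=0 .
\]
On this curve $\xi_1$ has the sign of $\mu_1$, so $\hat g$ vanishes there. As $\partial_{\xi_1}\Omega\ge1$, the change of variables $\xi\mapsto(\Omega,\xi_2)$ and its inverse preserve the Schwartz class. Hence $\xi_1\hat g/(\Omega-\mu_1)$ is a Schwartz function. It equals $\hat f$ by dominated convergence.

\textbf{Step 3.} There is no eigenvalue $\mu\ne0$ with $\Re\mu\ge0$. It suffices to show that $\LL f\in\mathbb CQ$. Indeed, then $\mu f\in\mathbb C\partial_1Q$, so $\LL f=0$ and $f=0$.

If $\Re\mu>0$, pair the equation with $Q$ and with $\LL f$. This gives $(f,Q)=(\LL f,f)=0$. Since $\LL\ge0$ on $Q^\perp$, it follows that $\LL f\in\mathbb CQ$.

If $\Re\mu=0$, write $\LL f=h+\alpha Q$ with $h\perp Q$. Then $h\perp\nabla Q$ and $\LL\partial_1h=\mu h+\mu\alpha Q$. Pairing with $Q$ gives $\mu\alpha\|Q\|^2=6(h,Q^2\partial_1Q)$. Now pair with $y_1h$ and take real parts. We find that the values of the form in Proposition~\ref{prop:L}(iii) at $\Re h$ and $\Im h$ add up to zero. Thus $h=0$.

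\textbf{Step 4.} The generalized kernel. If $\mu=0$, then $f=(1-\Delta)^{-1}g\in H^2$ and $\LL f=0$, so $f\in{\rm Span}(\nabla Q)$. The operator $\cA$ is nilpotent on $\mathcal N$, with range ${\rm Span}(\partial_1Q,\Lambda Q)$. Suppose that $\cA f=\alpha_1P+\alpha_2\partial_2Q$ with $f\in L^2_a$. Pairing with $Q$ gives $\alpha_1=0$. The function $\zeta=\int_{-\infty}^{y_1}\partial_2Q$ belongs to $e^{ay_1}H^k$ for all $k$, and $\LL\partial_1\zeta=0$. Pairing with $\zeta$ gives
\[
0=\frac{\alpha_2}2\int_\R\Big(\int_\R\partial_2Q\,\dd y_1\Big)^2\dd y_2 ,
\]
so $\alpha_2=0$. Therefore $\cA f\in\mathcal N$ implies $f\in\mathcal N$, and the generalized kernel is $\mathcal N$.
\end{proof}

\subsection{Perturbed estimates}
On an interval $[\tau_1,\tau_2]$, consider a solution of
\begin{equation}\label{lin}
\partial_\tau f=\partial_1\LL f+m\cdot\DD f-\partial_1(Vf)+n\cdot\DD Q+g
\end{equation}
which satisfies~\eqref{orth} at all times. Here $m=(m_0,m_1,m_2)$ and $n$ are functions of $\tau$ with values in $\R^3$, and $g\in L^2_\tau H^{-1}_a$. Assume $|m|+\|V\|_{L^3}\le\eta\le1$. For $R\ge1$, set
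\[
\varpi_R=\min\big(e^{ay_1},e^{a(2R-y_1)}\big).
\]

\begin{lemma}\label{le:lin}
Let $\omega(\tau)>0$ satisfy $0\le\omega'\le\nu\omega$. The following estimates hold, with constants independent of $R$, $\omega$ and the interval.
\begin{enumerate}
\item \emph{Local estimate.} If $\varpi_Rf\in C_\tau L^2\cap L^2_\tau H^1$, then
\begin{equation}\label{n}
|n|\lesssim\|f\|_\loc+\eta\|\varpi_Rf\|_{H^1}+\|g\|_{H^{-1}_a},
\end{equation}
\[
\begin{aligned}
\int\omega\|f\|_\loc^2\,\dd\tau\lesssim{}&\omega(\tau_1)\|\varpi_Rf(\tau_1)\|^2+\int\omega\big((f,Q)^2+\|g\|_{H^{-1}_a}^2\big)\dd\tau\\
&+(R^{-1}+R\eta)^2\int\omega\|\varpi_Rf\|_{H^1}^2\,\dd\tau .
\end{aligned}
\]
\item \emph{Weighted estimate.} If $f\in C_\tau L^2_a\cap L^2_\tau H^1_a$ and $\eta$ is small enough, then
\[
\begin{aligned}
\omega(\tau_2)\|f(\tau_2)\|_{L^2_a}^2&+\int\omega\|f\|_{H^1_a}^2\,\dd\tau\\
&\lesssim\omega(\tau_1)\|f(\tau_1)\|_{L^2_a}^2+\int\omega\big((f,Q)^2+\|g\|_{H^{-1}_a}^2+\mathcal R\big)\dd\tau ,
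\end{aligned}
\]
where $\mathcal R=\int_{\{m_0y_1\le-1/4\}}|m_0y_1|e^{2ay_1}f^2\,\dd y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Proof of (i). The matrix of scalar products of $\DD Q$ with $(Q^3,\nabla Q)$ is diagonal and invertible. Differentiating~\eqref{orth} and using $H^1\subset L^6$ therefore gives~\eqref{n}. Since $(\DD Q,Q)=0$ and $(P,Q)\ne0$, the scalar products with $Q$, $Q^3$ and $\nabla Q$ are coordinates on $\mathcal N$. With $\chi_R=\varphi(2y/R)$, this yields
\[
\|f\|_\loc\lesssim\|\Pi(\chi_Rf)\|_{L^2_a}+|(f,Q)|+R^{-1}\|\varpi_Rf\| .
\]
Next, $\partial_\tau(\chi_Rf)=\cA(\chi_Rf)+n\cdot\DD Q+G$, where
\[
G=[\chi_R,\cA]f+\chi_R\big(m\cdot\DD f-\partial_1(Vf)+g\big)-(1-\chi_R)\,n\cdot\DD Q .
\]
The commutator has order two and coefficients $O(R^{-1})$, and $\varpi_R=e^{ay_1}$ on the support of $\chi_R$. Hence
\[
\|G\|_{H^{-1}_a}\lesssim(R^{-1}+R\eta)\|\varpi_Rf\|_{H^1}+\|g\|_{H_a^{-1}}.
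\]
As $\Pi\DD Q=0$, we conclude by Duhamel's formula, Proposition~\ref{prop:semi} and Young's inequality for the kernel $\tau^{-1/2}e^{-\nu\tau/2}$.

Proof of (ii). Pair~\eqref{lin} with $e^{2ay_1}f$. This is justified by working with $\chi_Rf$ and letting $R\to\infty$. The dilation term is
\[
-am_0\int y_1e^{2ay_1}f^2\le\frac a4\|f\|_{L^2_a}^2+a\mathcal R .
\]
The term containing $n$ is $O(|n|\|f\|_\loc)$. By~\eqref{symbol} and~\eqref{n},
\[
\frac{\dd}{\dd\tau}\|f\|_{L^2_a}^2+a\|f\|_{H^1_a}^2\lesssim\|f\|_\loc^2+\|g\|_{H^{-1}_a}^2+\mathcal R .
\]
We may assume $\nu\le a/2$. Multiply by $\omega$, integrate, and insert (i). Choosing $R$ large and then $\eta$ small absorbs the last term of (i).
\end{proof}

\section{Modulation estimates}\label{S:mod}
From now on, solutions belong to $C_tH^s$ for some $s>\frac34$, and $\|u\|=\|Q\|$.

\subsection{Geometric decomposition}
Let $d(u)=\inf_{\pm,\lambda,z}\|u\pm Q_{\lambda,z}\|$, and write $d(t)=d(u(t))$. If $d(u)$ is small, the implicit function theorem gives a unique sign and unique parameters $(\lambda,z)$ such that
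\[
\e(y)=\pm\lambda u(\lambda y+z)-Q(y)
\]
is small in $L^2$ and satisfies~\eqref{orth}. Moreover $\|\e\|\approx d(u)$. Along a solution, $\lambda$ and $z$ are $C^1$. In the rescaled time defined by $\dd\tau=\lambda^{-3}\dd t$, we have
\begin{equation}\label{eps}
\partial_\tau\e=\partial_1\LL\e+m\cdot\DD(Q+\e)-\partial_1(3Q\e^2+\e^3),
\end{equation}
where $m=(\frac{\lambda_\tau}\lambda,\frac{z_{1\tau}}\lambda-1,\frac{z_{2\tau}}\lambda)$. We differentiate~\eqref{orth} and expand the mass. As long as $\|\e\|+\|\e\|_{L^6}$ is small, this gives
\begin{equation}\label{mod}
|m|\lesssim\|\e\|_\loc\quad\mbox{and}\quad(\e,Q)=-\tfrac12\|\e\|^2 .
\end{equation}

\begin{lemma}\label{le:var}
Let $v\in H^1$ with $\|v\|\le\|Q\|$ and $E(v)\le H^2$, where $H\ge1$.
\begin{enumerate}
\item We have $v=q+w$ with $\|\nabla w\|\lesssim H$, where either $q=0$, or $q=\pm Q_{\lambda,z}$ and $\|w\|\lesssim\lambda H$.
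\item For any $\chi\in W^{2,\infty}(\R^2)$, we have $|\int\chi\,e(v)|\lesssim H^2\|\chi\|_{W^{2,\infty}}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Proof of (i). Let $\eta>0$ be a small constant. If $E(v)\ge\eta\|\nabla v\|^2$, take $q=0$. Otherwise, by the variational characterization of $Q$ (see~\cite[Section 2.2]{CLY2}), $v$ has a decomposition as above with $\e$ small in $H^1$. Then
\[
2\lambda^2E(v)\ge2\lambda^2E(v)+\|v\|^2-\|Q\|^2=(\LL\e,\e)+O(\|\e\|_{H^1}^3)\gtrsim\|\e\|_{H^1}^2 .
\]

Proof of (ii). We have $\int|\nabla w|^2+w^4\lesssim H^2$, which settles the case $q=0$. Otherwise, since $0\le E(v)\le H^2$, we may subtract a constant from $\chi$ and assume $\chi(z)=0$. As $e(q)$ is even about $z$, Taylor's formula gives $|\int\chi e(q)|\lesssim\|\nabla^2\chi\|_{L^\infty}$. Finally,
\[
|e(v)-e(q)|\lesssim|\nabla q||\nabla w|+|q|^3|w|+|\nabla w|^2+w^4,
\]
and $\|\chi\nabla q\|+\lambda\|\chi q^3\|\lesssim\|\nabla\chi\|_{L^\infty}$.
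\end{proof}

\subsection{Mass on half-planes}
\begin{lemma}\label{le:half}
Let $u$ be a solution on $[t_1,t_2]$.
\begin{enumerate}
\item Let $t_2-t_1\le1$, $R\ge1$ and $r\in\R$. If $\mu=\sup_{[t_1,t_2]}\int_{x_1>r}u^2$ is small enough, then
\[
\sup_{[t_1,t_2]}\int_{x_1>r+R}u^2\le\int_{x_1>r}u^2(t_1)+CR^{-3}\mu .
\]
\item If $\alpha>0$ and $e^{\alpha x_1}u(t_1)\in L^2$, then $e^{\alpha x_1}u\in L^\infty_tL^2\cap L^2_tH^1$ on $[t_1,t_2]$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), take $\chi\in C_c^\infty(0,1)$ with $\int\chi^2=1$. Use~\eqref{kato} with $W(-\infty)=0$ and $W'=R^{-1}\chi^2((x_1-r)/R)$, and absorb the quartic term by~\eqref{wGN}.

For (ii), use $W=e^{2\alpha x_1}/(1+\eta e^{2\alpha x_1})$. Uniformly in $\eta>0$,
\[
\int W'u^4\le\|u\|_{L^6}^2\|\sqrt{W'}u\|_{L^3}^2\le\frac14\int W'|\nabla u|^2+C(u,\alpha)\int Wu^2 .
\]
Apply Gronwall's lemma and let $\eta\downarrow0$.
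\end{proof}

\subsection{Local smoothing near the soliton}
The next estimate requires no spatial decay.

\begin{proposition}\label{prop:win}
There exist $\eta_1,c_1>0$ such that the following holds. Let $\mathcal J$ be a compact interval of rescaled times on which $\|\e\|+\|\e\|_{L^6}\le\eta_1$. Let $\tau_1$ be either endpoint of $\mathcal J$. Assume that $\|\e(\tau_1)\|\le\delta$ and $|\mathcal J|\le c_1\delta^{-2}$. Then $\|\e\|\lesssim\delta$ and $\frac12\le\lambda/\lambda(\tau_1)\le2$ on $\mathcal J$, and
\begin{equation}\label{win}
\int_{\mathcal J}\int_{|y_1|\le\rho}\e^2\,\dd y\,\dd\tau\lesssim\rho\,\delta^2\quad\mbox{for all }\rho\ge1 .
\end{equation}
\end{proposition}
\begin{proof}
By~\eqref{sym}, we may assume $\tau_1=\min\mathcal J$ and $\lambda(\tau_1)=1$. By continuity, it suffices to improve the bootstrap bounds $\frac12\le\lambda\le2$ and $\|\e\|\le C_*\delta$ on $\mathcal J$. For $j\in\mathbb Z$, let $W_j=\psi(\lambda y_1-j)$, $W_j'=\partial_1W_j$, and
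\[
Z=\int_{\mathcal J}\|\e\|_\loc^2\,\dd\tau,\qquad K_j=\int_{\mathcal J}\int W_j'\big(|\nabla\e|^2+\e^2\big)\dd y\,\dd\tau .
\]

\textbf{Step 1.} Monotonicity. Since $\partial_\tau W_j=m_0y_1W_j'$, the dilation terms cancel, and
\[
\begin{aligned}
\frac{\dd}{\dd\tau}\int W_j\e^2={}&-\int W_j'\Big(3(\partial_1\e)^2+(\partial_2\e)^2+(1+m_1)\e^2-\frac32\e^4\Big)+\int W_j'''\e^2\\
&+\int W_j'(3Q^2\e^2+4Q\e^3)+2\int W_j\big(\e\,m\cdot\DD Q-(3Q\e^2+\e^3)\partial_1Q\big).
\end{aligned}
\]
We have $W_j'\lesssim W_j\lesssim e^{-j_+/20}e^{|y|/10}$, where $j_+=\max(j,0)$. By~\eqref{mod}, the second line is $O\big(e^{-j_+/20}(\|\e\|_\loc^2+\int W_0'\e^4)\big)$. Using~\eqref{wGN}, we obtain
\[
\sup_{\mathcal J}\int W_j\e^2+K_j\lesssim\delta^2+e^{-j_+/20}(Z+\eta_1^2K_0).
\]
Taking $j=0$ first, and also letting $j\to-\infty$, we deduce that
\begin{equation}\label{Kj}
K_j\lesssim\delta^2+e^{-j_+/20}Z\quad\mbox{and}\quad\sup_{\mathcal J}\|\e\|^2\lesssim\delta^2+Z .
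\end{equation}

\textbf{Step 2.} Estimate on $Z$. Let $k_j$ be the supremum of $\varpi_R^2(y_1)$ over all $y_1$ such that $|\lambda y_1-j|\le1$ for some $\lambda\in[\frac12,2]$. Then $\sum k_j\le C_R$. Uniformly in $R$, we have $k_j\lesssim e^{aj}$ for $j<0$ and $k_j\lesssim e^{4aj}$ for $j\ge0$. Since $4a<\frac1{20}$,
\[
\int_{\mathcal J}\|\varpi_R\e\|_{H^1}^2\,\dd\tau\lesssim\sum_jk_jK_j\lesssim C_R\delta^2+Z .
\]
Apply Lemma~\ref{le:lin}(i) with $f=\e$, $n=m$, $V=3Q\e+\e^2$, $g=0$ and $\omega=1$. Choose $R$ large and then $\eta_1$ small. By~\eqref{mod},
\[
Z\lesssim\delta^2+\int_{\mathcal J}\|\e\|^4\,\dd\tau\lesssim(1+c_1C_*^4)\delta^2 .
\]

\textbf{Step 3.} Conclusion. If $c_1C_*^4\le1$, then~\eqref{Kj} gives $\|\e\|^2+K_j\lesssim\delta^2$, with a constant independent of $C_*$. Also $|\log\lambda|\lesssim(Z|\mathcal J|)^{1/2}\lesssim\sqrt{c_1}$. For $C_*$ large and $c_1$ small, this closes the bootstrap. Summing $K_j$ over $|j|\le2\rho+1$ gives~\eqref{win}.
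\end{proof}

\section{Rigidity of minimal mass blow-up}\label{S:rigid}
In this section, $u\in C((0,T_0];H^s)$ is a \emph{minimal mass blow-up solution}. This means that $s>\frac34$, $\|u\|=\|Q\|$, and $0$ is an endpoint of the lifespan. We may assume $s<1$ and $T_0\le1$. Note that $d(t)>0$, because solitons are global.

\subsection{Concentration along a sequence of times}
Fix $\gamma>0$ such that
\[
p:=s-3\gamma>\tfrac34 .
\]
Define $\Gamma_N$ by~\eqref{Gamma} with $\sigma=\frac12$. By~\eqref{crit}, $\Gamma_N(t)\to\infty$ as $t\downarrow0$. As $N\to\infty$, $\Gamma_N$ decreases to $0$ locally uniformly on $(0,T_0]$. Hence, for $N$ large,
\[
t_N=\max\{t\in(0,T_0]:\Gamma_N(t)\ge1\}
\]
is well defined, $\Gamma_N(t_N)=1$, and $t_N\downarrow0$. By Proposition~\ref{prop:high}, the bounds~\eqref{high} hold on $[t_N,T_0]$. On this interval, Lemma~\ref{le:var} applies to $u_{\le N}$ with $H\approx N^{1-s}$. Until the end of Section~\ref{SS:noreturn}, $o(\cdot)$ refers to $N\to\infty$ and is uniform in $t$.

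\begin{lemma}\label{le:seq}
The following estimates hold.
\begin{enumerate}
\item We have $d(t_N)=o(N^{-p})$.
\item If $t\in[t_N,t_{N/2}]$ and $d(t)\le N^{-p}$, then
\[
N^{-1}\lesssim\lambda(t)=o(1)\quad\mbox{and}\quad\|\e(t)\|_{L^6}\lesssim\lambda(t)^{\frac23}.
\]
\item For such $t$, we have $\int_{x_1>z_1(t)+4\sqrt N}u^2(t)\,\dd x=o(N^{-2p})$.
\end{enumerate}
\end{lemma}
\begin{proof}
Proof of (i). By~\eqref{high}, there is $M\in[N^{1-\gamma},N]$ with $\|u_{>M}(t_N)\|=M^{-1/2}$. Write $u_{\le N}(t_N)=q+w$ as in Lemma~\ref{le:var}. Then
\[
\|q_{>M}\|\ge M^{-\frac12}-CN^{1-s}M^{-1}\ge\tfrac12N^{-\frac12}.
\]
So $q=\pm Q_{\lambda,z}$. Since $\hat Q$ decays rapidly, $M\lambda\le N^\gamma$. Thus $d(t_N)\lesssim\lambda N^{1-s}+N^{-s}\lesssim N^{-s+2\gamma}$.

Proof of (ii). Write $u(t)=q+w$ with $q=\pm Q_{\lambda(t),z(t)}$ and $\|w\|\lesssim N^{-p}$. Then $\|q_{>N}\|=o(1)$, so $\lambda\gtrsim N^{-1}$. For $M\approx N^{9/8}$, by~\eqref{high},
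\[
\|w\|_{H^{2/3}}\lesssim M^{\frac23}\|w\|+\|u_{>M}\|_{H^{2/3}}+\|q_{>M}\|_{H^{2/3}}=o(1).
\]
By Sobolev embedding, $\|\e\|_{L^6}=\lambda^{2/3}\|w\|_{L^6}\lesssim\lambda^{2/3}$. By~\eqref{crit}, $\|q\|_{H^{2/3}}\to\infty$, that is, $\lambda=o(1)$.

Proof of (iii). Set $R=\sqrt N$ and $r=z_1(t)+R$. Choose $\alpha\in(2-2s,\frac12)$, and let $\phi=\Phi((x_1-r)/N^\alpha)$ and $v=u_{\le N}$. Then $\int\phi v^2(t)=o(1)$. By~\eqref{katoM} and Lemma~\ref{le:var}(ii), on $[t_N,t]$,
\[
\frac{\dd}{\dd t'}\int\phi v^2\ge-CN^{2-2s-\alpha}-\beta_N .
\]
Integrate backward from $t$ and use~\eqref{high}. We find $\sup_{[t_N,t]}\int_{x_1>r}u^2=o(1)$.

By (i), this forces $z_1(t_N)\le r$. Hence, by (i) and (ii), $\int_{x_1>r+R}u^2(t_N)=o(N^{-2p})$. Two applications of Lemma~\ref{le:half}(i) on $[t_N,t]$ now give
\[
\int_{x_1>r+3R}u^2(t)\le o(N^{-2p})+CR^{-6}=o(N^{-2p}).\qedhere
\]
\end{proof}

\subsection{The no-return property}\label{SS:noreturn}
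\begin{proposition}\label{prop:tube}
For $N$ large, $d\le N^{-p}$ on $[t_N,t_{N/2}]$. Consequently, as $t\downarrow0$,
\begin{equation}\label{tube}
\lambda\to0,\qquad\|\e\|\lesssim\lambda^{\frac34},\qquad\|\e\|_{L^6}\lesssim\lambda^{\frac23}.
\end{equation}
\end{proposition}
\begin{proof}
Recall that $d(t_{N/2})=o(N^{-p})$. If the first claim fails, there is a largest $t^*\in[t_N,t_{N/2}]$ with $d(t^*)=N^{-p}$. Lemma~\ref{le:seq}(ii)--(iii) applies on $I^*=[t^*,t_{N/2}]$. In particular, $\|\e\|+\|\e\|_{L^6}=o(1)$ and $z_1$ is increasing on $I^*$. Let $\delta=\|\e(t^*)\|\approx N^{-p}$.

\textbf{Step 1.} Localization of $\e$. Fix $t\in I^*$. The mass of $u$ in $\{x_1<z_1(t)-\sqrt N\}$ is $O(\delta^2)$ throughout $[t,t_{N/2}]$, and it is $o(\delta^2)$ at time $t_{N/2}$. Apply Lemma~\ref{le:half}(i) to the solution $u(-t,-x)$. It follows that $u(t)$ has mass $o(\delta^2)$ in $\{x_1<z_1(t)-2\sqrt N\}$. Combining this with Lemma~\ref{le:seq}(iii) and $\lambda\gtrsim N^{-1}$, we obtain
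\begin{equation}\label{ext}
\int_{|y_1|>\rho}\e^2\,\dd y=o(\delta^2)\quad\mbox{on }I^*,\qquad\mbox{where }\rho=CN^{\frac32}.
\end{equation}

\textbf{Step 2.} Contradiction. Let $\tau^*$ correspond to $t^*$. Let $\mathcal J$ be the part of $[\tau^*,\tau^*+c_1\delta^{-2}]$ which corresponds to times in $I^*$. If $\tau\in\mathcal J$ and $\|\e(\tau)\|\le\delta$, then Proposition~\ref{prop:win}, applied backward from $\tau$, gives $\delta\lesssim\|\e(\tau)\|$. So $\|\e\|\gtrsim\delta$ on all of $\mathcal J$. Therefore $\mathcal J$ does not reach the time $t_{N/2}$, and $|\mathcal J|=c_1\delta^{-2}$. By~\eqref{win} and~\eqref{ext},
\[
1\lesssim\int_{\mathcal J}\|\e\|^2\,\dd\tau\lesssim\rho\delta^2+o(1)\lesssim N^{\frac32-2p}+o(1).
\]
This is impossible, since $p>\frac34$. Finally, \eqref{tube} follows from Lemma~\ref{le:seq}(ii).
\end{proof}

\subsection{Asymptotics near the blow-up time}
We replace $u$ by $-u$ if necessary, so that the sign in the decomposition is positive. Since $\lambda\to0$ and $\lambda_\tau/\lambda$ is bounded, $\tau\to-\infty$ as $t\downarrow0$. From now on, $o(\cdot)$ refers to this limit. Let $\bar\lambda(t)=\max_{(0,t]}\lambda$. The next lemma follows the monotonicity argument of~\cite{MM,CMPS}.

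\begin{lemma}\label{le:decay}
For small $t$ and all $r\ge0$, we have
\[
\int_{y_1+|y_2|>r}\e^2(t)\,\dd y\lesssim\exp\Big(-\frac{r\lambda(t)}{20\bar\lambda(t)}\Big).
\]
\end{lemma}
\begin{proof}
Fix a small time $t_0$, and rescale so that $\bar\lambda(t_0)=1$. For $\varsigma=\pm1$ and $t\le t_0$, let $h=z_1+\varsigma z_2$. By~\eqref{mod}, $h_t\ge\frac12\lambda^{-2}\ge\frac12$. Take
\[
W=\psi\big(x_1+\varsigma x_2-\tfrac12(h(t)+h(t_0))-r\big),
\]
so that $\partial_tW+2W'''\le-\frac18W'$. Write $u=q+w$ with $q=Q_{\lambda,z}$. By~\eqref{wGN},
\[
\int W'u^4\lesssim\int W'q^4+\|\e\|^2\int W'\big(|\nabla u|^2+u^2+|\nabla q|^2+q^2\big).
\]
Thus~\eqref{kato} gives
\[
\frac{\dd}{\dd t}\int Wu^2\lesssim\int W'\big(q^4+|\nabla q|^2+q^2\big)\lesssim h_t\,e^{-\frac r{20}}e^{-\frac{h(t_0)-h(t)}{40}} .
\]
Moreover, $\int Wu^2\lesssim e^{-r/20}+\|\e\|^2$, and $\|\e\|\to0$ as $t\downarrow0$. Integrating over $(0,t_0]$, we get $\int Wu^2(t_0)\lesssim e^{-r/20}$. The two choices of $\varsigma$ give the result.
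\end{proof}

Let $\Xi=(y_1+|y_2|)_+$. At times where $\lambda\ge\bar\lambda/2$, the lemma gives $\|e^{3a\Xi}\e\|\lesssim1$. Since $y_1+\frac14|y|\le\frac32\Xi$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{moment}
\|\langle y\rangle e^{\alpha y_1}\e\|\lesssim\alpha^{-1}\|\e\|^{\frac12}\quad\mbox{for }0<\alpha\le a .
\end{equation}
On compact intervals of such times, we also have $e^{\alpha y_1}\e\in C_\tau L^2\cap L^2_\tau H^1$. To see this, apply Lemma~\ref{le:half}(ii) on short subintervals, with the exponents $\alpha/(2\lambda)$ and $2\alpha/\lambda$.

We now define
\[
b=\frac{(\e,Q)}{(P,Q)}=-\frac{\|\e\|^2}{2(P,Q)}<0 .
\]

\begin{proposition}\label{prop:asym}
Near $\tau=-\infty$, the function $\lambda$ is increasing, and
\begin{gather*}
b=\frac{1+o(1)}{\theta\tau},\qquad m_0=\frac{1+o(1)}{\theta|\tau|},\qquad\|\e\|_{L^2_a}\lesssim\frac1{|\tau|},\\
\lambda=|\tau|^{-\frac1\theta+o(1)},\qquad\lambda\gtrsim|\tau|^{-\frac23}.
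\end{gather*}
\end{proposition}
\begin{proof}
Pairing~\eqref{eps} with $Q$ and using~\eqref{orth}, we get
\begin{equation}\label{btau}
(P,Q)b_\tau=-m_0(\e,\Lambda Q)+(3Q\e^2+\e^3,\partial_1Q).
\end{equation}
In particular, $b_\tau=o(\|\e\|_\loc)$.

\textbf{Step 1.} The profile at record times. Call $\tau_0$ a record time if $\lambda(\tau_0)=\bar\lambda(\tau_0)$. Since $\lambda\to0$, the set of record times is unbounded below. Let $\tau_0$ be a very negative record time, and set $\delta=\|\e(\tau_0)\|$, $b_0=b(\tau_0)$ and $\tau_1=\tau_0-\delta^{-1}$. By Proposition~\ref{prop:win}, $\lambda\ge\bar\lambda/2$ on $[\tau_1,\tau_0]$, so~\eqref{moment} holds there.

The function $f=\e-b_0P$ satisfies~\eqref{orth} and
\[
\partial_\tau f=\partial_1\LL f+(m+b_0\mathbf p)\cdot\DD Q+g,\qquad g=m\cdot\DD\e-\partial_1(3Q\e^2+\e^3).
\]
This is~\eqref{lin} without the terms $m\cdot\DD f$ and $\partial_1(Vf)$, so that $\mathcal R=0$. By~\eqref{mod}, \eqref{tube} and~\eqref{moment},
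\[
\|g\|_{H^{-1}_a}+|b_\tau|=o(\|\e\|_{H^1_a})=o\big(\|f\|_{H^1_a}+|b_0|\big).
\]
Take $\omega=e^{\nu(\tau-\tau_0)}$. The quantity $(f,Q)=(b-b_0)(P,Q)$ vanishes at $\tau_0$. Integrating the derivative of $\omega(b-b_0)^2$, we find $\int\omega(f,Q)^2\lesssim\int\omega b_\tau^2$. Lemma~\ref{le:lin}(ii) and $|b_0|\approx\delta^2$ now give
\begin{equation}\label{slave}
\|f(\tau_0)\|_{L^2_a}^2+\int_{\tau_1}^{\tau_0}\omega\|f\|_{H^1_a}^2\,\dd\tau\lesssim e^{-\nu/\delta}+o(b_0^2)=o(b_0^2).
\end{equation}
The scalar products of $g$ with $Q^3$ and $\nabla Q$ are $o(\|\e\|_\loc)$. Differentiating~\eqref{orth}, we deduce that, at time $\tau_0$,
\begin{equation}\label{slave2}
\|\e-bP\|_{L^2_a}+|m+b\,\mathbf p|=o(|b|).
\end{equation}

\textbf{Step 2.} Monotonicity of $\lambda$. By~\eqref{slave2}, $\lambda_\tau>0$ at each sufficiently negative record time. Such a time therefore has a right neighborhood consisting of record times. The set of record times is closed and unbounded below, so it contains a half-line $(-\infty,\bar\tau]$. Hence~\eqref{moment}, \eqref{slave} and~\eqref{slave2} hold on this half-line.

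\textbf{Step 3.} The law of $b$. Insert~\eqref{slave2} in~\eqref{btau}, and use~\eqref{theta} for $P$. We obtain
\[
(1/b)_\tau=\theta+o(1)+O\big(b^{-2}\|\e\|\,\|\e\|_{H^1_a}^2\big).
\]
Since $b_\tau=o(|b|)$, estimate~\eqref{slave} shows that the integral of the last term over a unit interval is $o(1)$. Therefore $1/b=(\theta+o(1))\tau$. The estimates on $m_0=\lambda_\tau/\lambda$ and $\e$ follow from~\eqref{slave2}, and integration gives $\lambda=|\tau|^{-1/\theta+o(1)}$. Finally, $|\tau|^{-1}\approx\|\e\|^2\lesssim\lambda^{3/2}$ by~\eqref{tube}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{S:end}
\subsection{Uniqueness}
By~\eqref{sym}, it suffices to prove that two minimal mass blow-up solutions $u$ and $\tilde u$ agree up to the symmetries. Quantities attached to $\tilde u$ carry a tilde.

\textbf{Step 1.} Synchronization. Let $\tau_0$ be very negative. By Proposition~\ref{prop:asym} and the intermediate value theorem, there is $\tilde\tau_0=(1+o(1))\tau_0$ with $\tilde b(\tilde\tau_0)=b(\tau_0)$. Translate the rescaled time of $\tilde u$ so that $\tilde\tau_0=\tau_0$. Proposition~\ref{prop:asym} and~\eqref{moment} then hold for both solutions on $(-\infty,\tau_0]$. Here and below, $o(1)\to0$ as $\tau_0\to-\infty$, uniformly for $\tau\le\tau_0$. In particular, by~\eqref{tube},
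\begin{equation}\label{small}
|\tau|^{-1}+|m|+\|\e\|_{L^6}^2+\|\tilde\e\|_{L^6}^2=o(\lambda).
\end{equation}
The difference $f=\e-\tilde\e$ satisfies~\eqref{orth} and~\eqref{lin}, with
\[
V=3Q(\e+\tilde\e)+\e^2+\e\tilde\e+\tilde\e^2,\qquad n=m-\tilde m,\qquad g=n\cdot\DD\tilde\e .
\]
By~\eqref{moment}, $\|g\|_{H^{-1}_a}=o(|n|)$. Hence~\eqref{n} gives
\begin{equation}\label{ng}
|n|\lesssim\|f\|_{H^1_a}\quad\mbox{and}\quad\|g\|_{H^{-1}_a}=o(\|f\|_{H^1_a}).
\end{equation}
For $\tau_1<\tau_0$, define
\[
\omega(\tau)=\exp\Big(-\frac12\int_\tau^{\tau_0}\lambda\Big),\qquad\mathcal X=\int_{\tau_1}^{\tau_0}\omega\|f\|_{H^1_a}^2\,\dd\tau<\infty .
\]
Then $\omega'=\frac12\lambda\omega\le\nu\omega$. Since $\lambda\gtrsim|\tau|^{-2/3}$, we have $\omega(\tau_1)\to0$ as $\tau_1\to-\infty$. All time integrals below are over $[\tau_1,\tau_0]$.

\textbf{Step 2.} The neutral direction. Let $\zeta=(f,Q)$. By synchronization, $\zeta(\tau_0)=0$. Moreover,
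\[
\zeta_\tau=-m_0(f,\Lambda Q)-n_0(\tilde\e,\Lambda Q)+(Vf,\partial_1Q).
\]
Use $|V|\lesssim(|\e|+|\tilde\e|)(Q+|\e|+|\tilde\e|)$ and H\"older's inequality with exponents $(2,6,3)$. By Proposition~\ref{prop:asym} and~\eqref{ng},
\[
|\zeta_\tau|\lesssim|\tau|^{-1}\|f\|_{H^1_a}=o(\lambda)\|f\|_{H^1_a}.
\]
Together with~\eqref{small}, this gives
\[
\frac{\dd}{\dd\tau}\Big(\frac{\omega\zeta^2}\lambda\Big)=\Big(\frac12-\frac{m_0}\lambda\Big)\omega\zeta^2+\frac{2\omega\zeta\zeta_\tau}\lambda\ge\frac14\omega\zeta^2-o(1)\,\omega\|f\|_{H^1_a}^2 .
\]
The integral of the left-hand side is nonpositive. Therefore
\begin{equation}\label{neutral}
\int\omega(f,Q)^2\,\dd\tau=o(\mathcal X).
\end{equation}

\textbf{Step 3.} The region far to the left. Let $h=e^{\lambda y_1}f$ and $Y=\|h\|^2$, and note that $Y\lesssim1$. Pair~\eqref{lin} with $e^{2\lambda y_1}f$. The time derivative of the weight cancels the term $m_0\Lambda f$. By~\eqref{symbol}, the free part contributes at most $-\lambda(1-\lambda^2)\|h\|_{H^1}^2$.

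By~\eqref{small}, the translations and the part $\e^2+\e\tilde\e+\tilde\e^2$ of $V$ contribute $o(\lambda)\|h\|_{H^1}^2$. The terms containing $Q$ contribute $O(\|f\|_{H^1_a}\|h\|_{H^1})$. Finally, \eqref{moment} with $\alpha=\lambda$ gives $\|e^{\lambda y_1}g\|_{H^{-1}}\lesssim\lambda^{-1}|n|$. Altogether,
\[
Y_\tau\le-\lambda Y+C\lambda^{-3}\|f\|_{H^1_a}^2 .
\]
Since $m_0=o(\lambda)$, it follows that
\[
\frac{\dd}{\dd\tau}(\omega\lambda^4Y)\le-\frac14\omega\lambda^5Y+C\lambda\,\omega\|f\|_{H^1_a}^2 .
\]
As $0<m_0\lesssim|\tau|^{-1}$, the integral defining $\mathcal R$ only involves $y_1\le-c|\tau|$. Thus $\mathcal R\lesssim e^{-ac|\tau|}Y\lesssim\lambda^5Y$, and we obtain
\begin{equation}\label{far}
\int\omega\mathcal R\,\dd\tau\lesssim\omega(\tau_1)+o(\mathcal X).
\end{equation}

\textbf{Step 4.} Conclusion. Insert~\eqref{ng}, \eqref{neutral} and~\eqref{far} in Lemma~\ref{le:lin}(ii):
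\[
\|f(\tau_0)\|_{L^2_a}^2+\mathcal X\lesssim\omega(\tau_1)+o(\mathcal X).
\]
Fix $\tau_0$ so negative that the last term is absorbed, and let $\tau_1\to-\infty$. We get $\e(\tau_0)=\tilde\e(\tau_0)$. So a value of $u$ and a value of $\tilde u$ agree up to sign, scaling and translation. By uniqueness for the Cauchy problem, $u$ and $\tilde u$ are related by~\eqref{sym}. Taking $\tilde u=\cS$ proves Theorem~\ref{thm:main}(i).

\subsection{End of the proof of Theorem~\ref{thm:main}}
Suppose that the lifespan of $\cS$ is $(0,T)$ with $T<\infty$. Then $\cS(t,x)$ and $\cS(T-t,-x)$ are both minimal mass blow-up solutions. By Lemma~\ref{le:decay}, there exist $0<t_1<t_2<T$ and $\alpha>0$ such that
\[
e^{\alpha x_1}\cS(t_1)\in L^2\quad\mbox{and}\quad e^{-\alpha x_1}\cS(t_2)\in L^2 .
\]
Lemma~\ref{le:half}(ii), applied to each of the two solutions, gives $e^{\pm\alpha x_1}\cS\in L^2((t_1,t_2);H^1)$. Hence $\cS(t)\in H^1$ for some $t$, and then for all $t\in(0,T)$ by persistence of regularity. So $\cS$ is an $H^1$ solution with the mass of $Q$ which blows up in finite time. This contradicts the main theorem of~\cite{CLY2}, and the proof is complete.\qed

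\end{document}
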